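\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\Top}{\mathrm{Top}}
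\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\PSh}{\mathrm{PSh}}
\newcommand{\coPSh}{\mathrm{coPSh}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\newcommand{\CatL}{\widehat{\mathrm{Cat}}{}^L}
\newcommand{\FunV}{\mathrm{Fun}^L_{\mathcal{V}}}
\newcommand{\tV}{\otimes_{\mathcal{V}}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Duality beyond enriched presheaves:\\ flat modules are dualizable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\cV$ be a presentable, closed monoidal $\infty$-category. Berman proved that the presheaves on a $\cV$-enriched category form a dualizable $\cV$-module. We weaken the hypothesis of this theorem as far as possible: a presentable $\cV$-module is dualizable if and only if it is flat, meaning that tensoring with it preserves fully faithful functors. This was known over spectra (Efimov) and over commutative quantales (Joyal--Tierney). Here $\cV$ need not be stable, symmetric, or rigid.

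We deduce this from a finer theorem, which compares flatness at a cardinal $\kappa$ with the preservation of $\kappa$-small limits by sheafification. For $\kappa=\omega$, it characterizes $\infty$-topoi and Grothendieck abelian categories in terms of the tensor product.
\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}
\noindent For a small $\infty$-category $\cC$, the presentable $\infty$-categories $\Fun(\cC^\op,\Top)$ and $\Fun(\cC,\Top)$ are dual under Lurie's tensor product on $\PrL$. Because of this duality, colimit-preserving functors between presheaf $\infty$-categories can be written as kernels and composed like matrices.

The same is true in enriched category theory. Fix a presentable, closed monoidal $\infty$-category $\cV$, and let $\cC$ be a $\cV$-enriched category \cite{GH}. The enriched presheaves on $\cC$ form a presentable right $\cV$-module $\PSh^\cV(\cC)$. Berman's duality theorem (\cite{Berman} Theorem 1.7) states that this module is dualizable, with dual the left module $\coPSh^\cV(\cC)$ of enriched copresheaves. Enriched presheaves have also been developed by Hinich \cite{Hinich} and Heine \cite{Heine}, and Reutter--Zetto \cite{RZ} have proven Berman's conjecture that $\cC$ is determined by $\PSh^\cV(\cC)$ and its representable objects.

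However, presheaves are not the only dualizable modules. Sheaves of spectra on the real line form a dualizable $\Sp$-module with no nonzero compact objects \cite{Efimov}. Lurie showed that the dualizable $\Sp$-modules are the retracts of presheaf modules (\cite{SAG} D.7.3.1), and Ramzi extended this to symmetric monoidal $\cV$ (\cite{Ramzi} Theorem 1.49). Over connective spectra, Levy--Liang--Sosnilo \cite{LLS} characterize them by Grothendieck's AB axioms.

Our goal is to replace the hypothesis of Berman's theorem by a single exactness property, which makes sense over every $\cV$.

\begin{definition}
A presentable right $\cV$-module $\cM$ is \emph{flat} if, for every fully faithful map $i:\cN\to\cN'$ of presentable left $\cV$-modules, the functor $\cM\tV i:\cM\tV\cN\to\cM\tV\cN'$ is fully faithful.
\end{definition}

\noindent Dualizable modules are flat for formal reasons. In ordinary algebra the converse fails, as the abelian group $\mathbb{Q}$ shows. Nevertheless, Joyal--Tierney proved that a flat module over a commutative quantale is projective, and hence dualizable (\cite{JT} Chapter II). This is the case in which $\cV$ is a symmetric monoidal poset. Recently, Efimov proved that flat $\Sp$-modules are dualizable (\cite{Efimov} Theorem 5.2). We will prove that no assumption on $\cV$ is needed.

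In order to describe the dual, we regard $\cM$ as an $\infty$-category of sheaves. A \emph{presentation} of $\cM$ is a map of presentable right modules $L:\PSh^\cV(\cC)\to\cM$ whose right adjoint $R$ is fully faithful. It is \emph{subcanonical} if the representable presheaves lie in the essential image of $R$. Every $\cM$ has a subcanonical presentation (Proposition \ref{PropPres}). We call a copresheaf on $\cC$ a \emph{cosheaf} if the corresponding module map $\PSh^\cV(\cC)\to\cV$ inverts all the morphisms inverted by $L$.

\begin{theorem}\label{ThmMain}
Let $\cM$ be a presentable right $\cV$-module, and let $L:\PSh^\cV(\cC)\to\cM$ be any subcanonical presentation. The following are equivalent:
\begin{enumerate}
\item $\cM$ is flat;
\item $L$ preserves small limits and cotensors by objects of $\cV$;
\item $\cM$ is a retract of $\PSh^\cV(\cC)$ in $\RMod_\cV(\PrL)$;
\item $\cM$ is dualizable;
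\item $\cM\tV-:\LMod_\cV(\PrL)\to\PrL$ preserves pullbacks.
\end{enumerate}
In this case, the dual of $\cM$ is the full submodule of $\coPSh^\cV(\cC)$ spanned by the cosheaves.
\end{theorem}

\noindent Berman's theorem is the case $L=\id$, and it is an input to our proof. For symmetric monoidal $\cV$, the equivalence of (2), (3), and (4) is essentially Ramzi's theorem. Our contribution is that (1) implies the rest. To our knowledge, this is new even for $\cV=\Top$, and for general stable symmetric monoidal $\cV$.

We will prove Theorem \ref{ThmMain} one cardinal at a time. Call a regular cardinal $\kappa$ \emph{admissible} if $\cV$ is $\kappa$-compactly generated and its subcategory $\cV^\kappa$ of $\kappa$-compact objects contains the unit and is closed under $\otimes$. All sufficiently large regular cardinals are admissible.

\begin{definition}\label{DefKappa}
Let $\kappa$ be admissible.
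\begin{itemize}
\item A \emph{$\kappa$-embedding} is a fully faithful map $i:\cN\to\cN'$ of presentable left modules, such that $\cN$ and $\cN'$ are $\kappa$-compactly generated, and both $i$ and the actions of $\cV^\kappa$ preserve $\kappa$-compact objects.
\item A presentable right module $\cM$ is \emph{$\kappa$-flat} if $\cM\tV i$ is fully faithful for every $\kappa$-embedding $i$.
\item A presentation is \emph{$\kappa$-left exact} if it preserves $\kappa$-small limits and cotensors by objects of $\cV^\kappa$.
\end{itemize}
\end{definition}

\begin{theorem}\label{ThmKappa}
If $\kappa$ is admissible and $\cM$ is a presentable right $\cV$-module, the following are equivalent:
\begin{enumerate}
\item $\cM$ is $\kappa$-flat;
\item for every $\kappa$-embedding $i$, the right adjoint of $\cM\tV i$ is essentially surjective;
\item every subcanonical presentation of $\cM$ is $\kappa$-left exact;
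\item some presentation of $\cM$ is $\kappa$-left exact.
\end{enumerate}
\end{theorem}

\noindent Efimov's theorem also includes a criterion for flatness at a fixed cardinal, when $\cV=\Sp$, $\kappa$ is uncountable, and $\cM$ is $\kappa$-compactly generated. Theorem \ref{ThmKappa} makes none of these assumptions. The case $\kappa=\omega$ is of independent interest:

\begin{corollary}\label{CorTopos}
A presentable $\infty$-category $\cM$ is an $\infty$-topos if and only if it is $\omega$-flat over $\Top$. Likewise, the $\omega$-flat modules over the category of sets are the Grothendieck topoi, and the $\omega$-flat modules over the category of abelian groups are the Grothendieck abelian categories.
\end{corollary}

\noindent Thus the conditions of $\kappa$-flatness interpolate between topoi and dualizable modules. In Section \ref{S52}, we give an explicit cardinal, depending on $\cM$, at which $\kappa$-flatness already implies dualizability. We also show that this cardinal cannot in general be chosen independently of $\cM$.

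\subsection{Methods}\label{S11}
\noindent A module over a ring is flat if and only if its character module is injective \cite{Lambek}. For us, the role of $\mathbb{Q}/\mathbb{Z}$ is played by $\Top^\op$. The character module $\cM^\ast=\Fun^L(\cM,\Top^\op)$ is then simply $\cM^\op$, with $\cV$ acting by cotensors.

\begin{example}
It is helpful to keep in mind the case $\cV=\{0<1\}$, whose presentable modules are the complete lattices. A presentation $L:\cP\to\cM$ gives an embedding $\cM^\op\to\cP^\op$ of complete lattices. If $\cM$ is flat, then $\cM^\op$ is injective, so this embedding has a retraction. Taking character modules again produces a section of $L$.
\end{example}

\noindent This argument breaks down for $\infty$-categories, because $\cM^\op$ and $\cP^\op$ are almost never presentable. Flatness cannot be applied to the embedding $\cM^\op\to\cP^\op$.

Instead, we approximate it by $\kappa$-embeddings $\Ind_\kappa(\cA^\op)\to\Ind_\kappa(\cB^\op)$, where $\cA\subseteq\cM$ and $\cB\subseteq\cP$ are small. Flatness now produces something weaker than a section of $L$: a functor $s$ which sends objects of $\cM$ to \emph{pro-objects} of $\cB$. We make no attempt to assemble these functors as $\cB$ varies. Using the structure of enriched presheaves, we show that $\Map(m,L-)$, restricted to $\cB$, is a retract of the functor corepresented by the pro-object $s(m)$. It follows that $L$ preserves $\kappa$-small limits of diagrams in $\cB$, and a similar argument handles cotensors. These are properties of $L$, so they can be checked for one $\cB$ at a time. Once they are known for all $\kappa$, the adjoint functor theorem supplies a genuine section.

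\subsection{What this paper does not do}\label{S12}
\noindent We only consider flatness and dualizability for presentable modules, although non-presentable ones appear in the proofs. We also do not address whether a given dualizable module is itself of the form $\PSh^\cV(\cC)$. See the introduction of \cite{Ramzi} for questions of that kind.

\subsection{Summary}\label{S13}
\noindent Section \ref{S2} reviews modules, cotensors, and enriched presheaves. Section \ref{S3} introduces character modules and proves two lemmas about them. In Section \ref{S4}, we prove Theorem \ref{ThmKappa} and Corollary \ref{CorTopos}. In Section \ref{S5}, we deduce Theorem \ref{ThmMain} and study the dependence on $\kappa$. The central argument is in Section \ref{S41}, which an expert can read directly after Section \ref{S3}.

\subsection{Acknowledgments}\label{S14}
\noindent We take the definition of flatness, and the idea of studying it at a fixed cardinal, from Efimov \cite{Efimov}. The use of character modules goes back to Lambek \cite{Lambek}, and the argument for lattices recalled above to Joyal--Tierney \cite{JT}. The link between injectivity and left exactness has a precedent in the theorem of Bruns--Lakser \cite{BL} that the injective meet-semilattices are the frames. Left exact localizations of enriched presheaf 1-categories are studied by Garner--Lack \cite{GL}.

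\subsection{Notation}\label{S15}
\noindent We refer to \cite{HTT} and \cite{HA} as HTT and HA. In addition:
\begin{itemize}
\item $\Top$ is the $\infty$-category of spaces, and $\Fun^L$ denotes functors which preserve small colimits.
\item $\CatL$ is the $\infty$-category of large $\infty$-categories with small colimits, and functors which preserve them. It is closed symmetric monoidal with internal hom $\Fun^L$, and $\PrL$ is a full symmetric monoidal subcategory (HA 4.8.1).
\item $\cV$ is a fixed associative algebra in $\PrL$. A \emph{module} is a $\cV$-module in $\CatL$, so a \emph{module map} is a $\cV$-linear functor which preserves small colimits. Module maps form an $\infty$-category $\FunV(-,-)$, whose morphisms we call \emph{linear} transformations.
\item Enriched categories have small sets of objects. We do not distinguish between small and essentially small $\infty$-categories.
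\end{itemize}

\section{Preliminaries}\label{S2}
\noindent Everything in this section is known. We collect the facts we need about duality in Section \ref{S21}, cotensors in Section \ref{S22}, compactly generated modules in Section \ref{S23}, and enriched presheaves in Section \ref{S24}.

\subsection{Dualizable modules}\label{S21}
\noindent Let $\cM$ be a presentable right module, and consider the presentable left module $\cM^\vee=\FunV(\cM,\cV)$. Then $\cM$ is \emph{dualizable}, in the sense of HA 4.6.2, if and only if the canonical functor
$$\cK\tV\cM^\vee\to\FunV(\cM,\cK)$$
is an equivalence for every presentable right module $\cK$. This functor is natural in $\cM$, so a retract of a dualizable module is dualizable.

If $\cM$ is dualizable, then its dual is $\cM^\vee$, and $\cM\tV\cN\cong\FunV(\cM^\vee,\cN)$ naturally in the presentable left module $\cN$. In particular, $\cM$ is flat, and $\cM\tV-$ preserves small limits.

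\begin{lemma}\label{LemPullback}
If $\cM\tV-$ preserves pullbacks, then $\cM$ is flat.
\end{lemma}

\begin{proof}
A functor $i:\cN\to\cN'$ is fully faithful if and only if the square
$$\xymatrix{
\Fun(\Delta^1,\cN)\ar[r]\ar[d] &\Fun(\Delta^1,\cN')\ar[d] \\
\Fun(\partial\Delta^1,\cN)\ar[r] &\Fun(\partial\Delta^1,\cN')
}$$
is a pullback of $\infty$-categories. Limits in $\PrL$ and in $\LMod_\cV(\PrL)$ are computed on underlying $\infty$-categories. Moreover, $\Fun(J,\cN)\cong\cN\otimes\Fun(J,\Top)$, naturally in $\cN$ and in the small $\infty$-category $J$. Therefore $\cM\tV-$ sends the square for $i$ to the square for $\cM\tV i$.
\end{proof}

\subsection{Cotensors}\label{S22}
\noindent Let $p$ be an object of a right module $\cP$, and let $v\in\cV$. The \emph{cotensor} $[v,p]$ is an object with a morphism $e:[v,p]\otimes v\to p$ which induces equivalences
$$\Map(z,[v,p])\cong\Map(z\otimes v,p)$$
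for all $z\in\cP$. Presentable modules have all cotensors, and $[-,p]$ sends colimits to limits. They also have mapping objects $\hom(z,p)\in\cV$, defined by $\Map(v,\hom(z,p))\cong\Map(z\otimes v,p)$.

\begin{definition}
Let $G:\cP\to\cZ$ be a map between right modules which have cotensors. We say that $G$ \emph{preserves the cotensor} $[v,p]$ if the morphism $\gamma_G:G[v,p]\to[v,Gp]$ adjoint to
$$G[v,p]\otimes v\cong G([v,p]\otimes v)\xrightarrow{G(e)}Gp$$
is an equivalence.
\end{definition}

\begin{remark}\label{RmkCot}
This can be checked in the homotopy category. For $z\in\cZ$, composition with $\gamma_G$ is identified with the function
$$c_G:\pi_0\Map(z,G[v,p])\to\pi_0\Map(z\otimes v,Gp),\qquad c_G(f)=G(e)\circ(f\otimes v).$$
By the Yoneda lemma, $\gamma_G$ is an equivalence if and only if $c_G$ is bijective for all $z$. It is enough to let $z$ range over a full subcategory which contains the source and target of $\gamma_G$.
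\end{remark}

\subsection{Compactly generated modules}\label{S23}
\noindent Let $\kappa$ be admissible. A \emph{$\kappa$-module} is an $\infty$-category with $\kappa$-small colimits and a left action of $\cV^\kappa$ which preserves them in each variable. A map of $\kappa$-modules is a $\cV^\kappa$-linear functor which preserves $\kappa$-small colimits, and we write $\Fun^\kappa_\cV(-,-)$ for the $\infty$-category of these. Any left module is a (large) $\kappa$-module by restriction.

Freely adjoining small colimits, while retaining the $\kappa$-small ones, is a symmetric monoidal left adjoint to the forgetful functor, and on small $\infty$-categories it is given by $\Ind_\kappa$ (HTT 5.3.6 and HA 4.8.1.8). Since $\cV=\Ind_\kappa(\cV^\kappa)$, the induced adjunction on modules has the following form. If $\cA$ is a small $\kappa$-module, then $\Ind_\kappa(\cA)$ is a presentable left module, the Yoneda embedding $y:\cA\to\Ind_\kappa(\cA)$ is a map of $\kappa$-modules, and restriction along $y$ is an equivalence
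\begin{equation}\label{EqInd}
\FunV(\Ind_\kappa(\cA),\cZ)\cong\Fun^\kappa_\cV(\cA,\cZ)
\end{equation}
for every left module $\cZ$, presentable or not.

If $i_0$ is a fully faithful map of small $\kappa$-modules, then $\Ind_\kappa(i_0)$ is a $\kappa$-embedding (HTT 5.3.5.11). Every $\kappa$-embedding arises in this way from its restriction to $\kappa$-compact objects.

\subsection{Enriched presheaves}\label{S24}
\noindent We use Hinich's description of enriched categories \cite{Hinich}; see \cite{RZ} for the comparison with the operadic model of \cite{GH,Berman}. For a set $S$, let $\cV^S$ be the free presentable right module on $S$, and let $\cE=\FunV(\cV^S,\cV^S)\cong\cV^{S\times S}$. An enriched category $\cC$ with set $S$ of objects is an algebra in $\cE$, and
$$\cP=\PSh^\cV(\cC)=\LMod_\cC(\cV^S).$$
The representable presheaf $\rep_Y$ is the free $\cC$-module on the generator $Y\in S$, so $\rep_Y(X)=\cC(X,Y)$. For presentable left and right modules $\cN$ and $\cK$, HA 4.8.4.6 and 4.8.4.1 give
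\begin{equation}\label{EqPSh}
\cP\tV\cN\cong\LMod_\cC(\cN^S),\qquad\FunV(\cP,\cK)\cong\RMod_\cC(\FunV(\cV^S,\cK)).
\end{equation}
These are the presheaves with values in $\cN$ and the copresheaves with values in $\cK$. We need the following results from \cite{Berman} (Theorems 1.2, 1.3, 1.6, 1.7, Corollary 1.4, and Sections 3.3 and 5.4).

\begin{theorem}[Berman]\label{ThmBerman}
Let $\cC$ have set $S$ of objects, and let $\cP=\PSh^\cV(\cC)$.
\begin{enumerate}
\item $\cP$ is a presentable right module, and evaluation $\ev_X:\cP\to\cV$ is a module map for each $X\in S$.
\item For any presentable left module $\cN$, the functor $\rep_X\otimes-:\cN\to\cP\tV\cN$ has right adjoint $\ev_X\tV\cN$, which we write $\tau\mapsto\tau(X)$. As $X$ varies, these right adjoints are jointly conservative.
\item $\cP$ is dualizable, with dual $\coPSh^\cV(\cC)$.
\end{enumerate}
\end{theorem}

\noindent The next proposition is proven in \cite{Ramzi} Section 1.1 for symmetric monoidal $\cV$. We include an argument which does not use symmetry.

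\begin{proposition}\label{PropPres}
Every presentable right module $\cM$ has a subcanonical presentation.
\end{proposition}

\begin{proof}
Choose an admissible $\lambda$ so large that $\cM$ is $\lambda$-compactly generated and $\cM^\lambda$ is stable under the action of $\cV^\lambda$. Let $S$ be a set of representatives for the objects of $\cM^\lambda$, and let $F:\cV^S\to\cM$ be the module map which sends the generator $X$ to $X$.

The presentable $\infty$-category $\FunV(\cV^S,\cM)$ is a right $\cE$-module in $\PrL$, so $F$ has an endomorphism algebra $\cC$ in $\cE$ (HA 4.7.1). Concretely, $\cC(X,Y)=\hom(X,Y)$, and $\cC$ acts on $F$ by the evaluation maps $X\otimes\hom(X,Y)\to Y$. By (\ref{EqPSh}), this action determines a module map $L:\PSh^\cV(\cC)\to\cM$. It sends $\rep_Y$ to $Y$, and the action map $\rep_X\otimes\cC(X,Y)\to\rep_Y$ to the evaluation map. Its right adjoint $R$ satisfies
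$$R(m)(X)\cong\hom(\rep_X,Rm)\cong\hom(X,m),$$
and the unit $\rep_Y\to R(Y)$, evaluated at $X$, is the identity of $\hom(X,Y)$. Hence $\rep_Y$ lies in the image of $R$. By a triangle identity, the counit $LR(Y)\to Y$ is also an equivalence for each $Y\in S$.

For $X\in S$ and $v\in\cV^\lambda$, the functor $\Map(v,\hom(X,-))\cong\Map(X\otimes v,-)$ preserves $\lambda$-filtered colimits. Therefore $\hom(X,-)$ does too, and so does $R$. Every object of $\cM$ is a $\lambda$-filtered colimit of objects of $S$, so the counit is always an equivalence. That is, $R$ is fully faithful.
\end{proof}

\section{Character modules}\label{S3}
\noindent In Section \ref{S31}, we describe $\cM\tV\cN$ as an $\infty$-category of module maps in two different ways. Sections \ref{S32} and \ref{S33} each prove one lemma by passing between these descriptions.

\subsection{A formula for the tensor product}\label{S31}
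\begin{definition}
The \emph{character module} of a presentable right module $\cM$ is the left module $\cM^\ast=\Fun^L(\cM,\Top^\op)$, with action $(v\cdot\phi)(m)=\phi(m\otimes v)$. In the same way, a presentable left module $\cN$ has a character module $\cN^\ast$, which is a right module.
\end{definition}

\noindent Formally, if $\widehat{\otimes}_\cV$ denotes the relative tensor product in $\CatL$, then $\cM^\ast$ is the value at $\Top^\op$ of the right adjoint to $\cM\,\widehat{\otimes}_\cV-$. In particular, a module map $F$ induces a module map $F^\ast$ in the opposite direction.

A functor $\cM^\op\to\Top$ preserves small limits if and only if it is representable (HTT 5.5.2.2). So we can be explicit:
\begin{itemize}
\item The underlying $\infty$-category of $\cM^\ast$ is $\cM^\op$, and $v\cdot m=[v,m]$.
\item The underlying functor of $F^\ast$ is the opposite of the right adjoint of $F$.
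\item The underlying $\infty$-category of $\cN^\ast$ is $\cN^\op$, and $v$ acts by the opposite of the right adjoint of $v\otimes-:\cN\to\cN$. Hence $\cN^\ast$ has cotensors: $[v,n]$ is the object $v\otimes n$ of $\cN$.
\end{itemize}

\begin{proposition}\label{PropChar}
For presentable right and left modules $\cM$ and $\cN$, there are equivalences
$$\FunV(\cN,\cM^\ast)\cong(\cM\tV\cN)^\op\cong\FunV(\cM,\cN^\ast)$$
with the following properties.
\begin{enumerate}
\item If $f$, $\xi$, and $g$ correspond to one another, then, naturally in $m$ and $n$,
$$\Map_\cM(m,f(n))\cong\Map_{\cM\tV\cN}(m\otimes n,\xi)\cong\Map_\cN(n,g(m)).$$
\item For maps $F:\cM_0\to\cM$ and $G:\cN_0\to\cN$ of presentable modules, the right adjoint of $F\tV G$ corresponds to $f\mapsto F^\ast fG$ and to $g\mapsto G^\ast gF$.
\end{enumerate}
\end{proposition}

\noindent In the situation of (1), we call $g$ the \emph{transpose} of $f$.

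\begin{proof}
By adjunction, the two outer terms are equivalent to $\Fun^L(\cM\,\widehat{\otimes}_\cV\,\cN,\Top^\op)$, naturally in $\cM$ and $\cN$. By the bar construction, this is
$$\lim_{[k]\in\Delta}\Fun^L(\cM\otimes\cV^{\otimes k}\otimes\cN,\Top^\op)\cong\lim_{[k]\in\Delta}(\cM\otimes\cV^{\otimes k}\otimes\cN)^\op,$$
where the second limit is taken along right adjoints. A colimit in $\PrL$ is the limit of the diagram of right adjoints (HTT 5.5.3.4 and 5.5.3.18). So this limit is $\Fun^L(\cM\tV\cN,\Top^\op)\cong(\cM\tV\cN)^\op$.

The three expressions in (1) each give the value at $m\otimes n$ of the same functor $\cM\tV\cN\to\Top^\op$. Property (2) is naturality in $\cM$ and $\cN$.
\end{proof}

\begin{remark}
By the proposition, condition (2) of Theorem \ref{ThmKappa} says that module maps into $\cM^\ast$ extend along $\kappa$-embeddings. So the equivalence of (1) and (2) in that theorem is an analogue of Lambek's theorem.
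\end{remark}

\subsection{Pro-objects}\label{S32}
\noindent Let $\kappa$ be admissible and $\cK$ a presentable right module. We call a small full subcategory $\cB\subseteq\cK$ \emph{$\kappa$-closed} if it is closed under equivalences, $\kappa$-small limits, and cotensors by $\cV^\kappa$.

In this case, $\cB^\op\subseteq\cK^\ast$ is an inclusion of $\kappa$-modules. Write $\cN_\cB=\Ind_\kappa(\cB^\op)$. By (\ref{EqInd}), the inclusion extends to a map $j_\cB$ of left modules, whose transpose is a map $t_\cB$ of right modules:
$$j_\cB:\cN_\cB\to\cK^\ast,\qquad t_\cB:\cK\to\cN_\cB^\ast.$$
Note that $\cN_\cB^\ast=\Ind_\kappa(\cB^\op)^\op$ is the $\infty$-category of $\kappa$-pro-objects of $\cB$.

\begin{lemma}\label{LemPro}
The module map $t=t_\cB$ has the following properties.
\begin{enumerate}
\item If $p\in\cB$, then $t(p)\cong y(p)$, and $t:\Map_\cK(k,p)\to\Map_{\cN_\cB^\ast}(tk,tp)$ is an equivalence for every $k\in\cK$.
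\item The restriction of $t$ to $\cB$ preserves $\kappa$-small limits.
\item If $p\in\cB$ and $v\in\cV^\kappa$, then $t$ preserves the cotensor $[v,p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Regard $\cN_\cB$ as a full subcategory of $\Fun(\cB,\Top)$, with $y(p)=\Map_\cB(p,-)$. By Proposition \ref{PropChar}(1),
$$t(k)(p)\cong\Map_{\cN_\cB}(y(p),t(k))\cong\Map_\cK(k,j_\cB y(p))\cong\Map_\cK(k,p),$$
naturally in $k\in\cK$ and $p\in\cB$. That is, the underlying functor of $t$ is $k\mapsto\Map_\cK(k,-)|_\cB$. Now (1) is the Yoneda lemma. Also, $t|_\cB=y^\op$, and $y$ preserves $\kappa$-small colimits, which proves (2).

For (3), the cotensor $[v,tp]$ in $\cN_\cB^\ast$ is the object $v\otimes y(p)\cong y([v,p])$ of $\cN_\cB$. So the source and target of $\gamma_t$ both lie in the essential image of $\cB$. By Remark \ref{RmkCot}, it suffices to show that $c_t$ is bijective when $z=t(k)$ with $k\in\cB$. Since $t$ is a module map, the following square commutes:
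$$\xymatrix{
\pi_0\Map(k,[v,p])\ar[r]^-{c_\id}\ar[d]_-t &\pi_0\Map(k\otimes v,p)\ar[d]^-t \\
\pi_0\Map(tk,t[v,p])\ar[r]_-{c_t} &\pi_0\Map(tk\otimes v,tp).
}$$
The top map is bijective by the definition of a cotensor. The vertical maps are bijective by (1), because $[v,p]$ and $p$ lie in $\cB$. Hence $c_t$ is bijective.
\end{proof}

\subsection{Lifting linear transformations}\label{S33}
\noindent The next lemma is where we use the special structure of presheaves.

\begin{lemma}\label{LemLift}
Let $\cP=\PSh^\cV(\cC)$, and let $i:\cN\to\cN'$ be a fully faithful map of presentable left modules. Suppose $t:\cP\to\cN'^\ast$ is a module map such that each object $t(\rep_X)$ of $\cN'$ lies in the essential image of $i$. Then for any module map $g:\cP\to\cN'^\ast$, composition with $i^\ast$ is an equivalence
$$\Map_{\FunV(\cP,\cN'^\ast)}(g,t)\to\Map_{\FunV(\cP,\cN^\ast)}(i^\ast g,i^\ast t).$$
\end{lemma}

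\begin{proof}
Write $I=\cP\tV i$, and let $r$ be its right adjoint. Let $\tau,\xi\in\cP\tV\cN'$ correspond to $t,g$ under Proposition \ref{PropChar}. The map in question is then
$$\Map(\tau,\xi)\to\Map(r\tau,r\xi)\cong\Map(Ir\tau,\xi),$$
so it suffices to prove that the counit $\delta:Ir\tau\to\tau$ is an equivalence. By Theorem \ref{ThmBerman}(2), we may check this after evaluating at each object $X$ of $\cC$.

The source of $\delta(X)$ is $(Ir\tau)(X)\cong i((r\tau)(X))$, by functoriality of $\tV$. Its target is $\tau(X)\cong t(\rep_X)$, because
$$\Map(n,\tau(X))\cong\Map(\rep_X\otimes n,\tau)\cong\Map(n,t(\rep_X))$$
naturally in $n\in\cN'$. So $\delta(X)$ is a morphism in the essential image of $i$. The right adjoint $i^R$ is conservative on this full subcategory, and it remains to show that $i^R(\delta(X))$ is an equivalence.

Taking right adjoints in the equivalence $I\circ(\rep_X\otimes-)\cong(\rep_X\otimes-)\circ i$ identifies $i^R(\delta(X))$ with $(r\delta)(X)$. Finally, $I$ is fully faithful because $\cP$ is dualizable (Theorem \ref{ThmBerman}(3)), so $r\delta$ is an equivalence by a triangle identity.
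\end{proof}

\section{Flatness and left exactness}\label{S4}
\noindent Fix an admissible cardinal $\kappa$ and a presentable right module $\cM$. The work in this section goes into two propositions.

\begin{proposition}\label{PropFlatLex}
Suppose that the right adjoint of $\cM\tV i$ is essentially surjective for every $\kappa$-embedding $i$. Then every subcanonical presentation of $\cM$ is $\kappa$-left exact.
\end{proposition}

\begin{proposition}\label{PropLexFlat}
If $\cM$ has a $\kappa$-left exact presentation, then $\cM$ is $\kappa$-flat.
\end{proposition}

\noindent We prove them in Sections \ref{S41} and \ref{S42}. First, we record their consequences.

\begin{proof}[Proof of Theorem \ref{ThmKappa}]
The right adjoint of a fully faithful functor is essentially surjective, so (1) implies (2). Then (2) implies (3) by Proposition \ref{PropFlatLex}, (3) implies (4) by Proposition \ref{PropPres}, and (4) implies (1) by Proposition \ref{PropLexFlat}.
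\end{proof}

\begin{proof}[Proof of Corollary \ref{CorTopos}]
Let $\cV$ be spaces, sets, or abelian groups. These are idempotent algebras in $\PrL$, so their presentable modules form full subcategories of $\PrL$: all presentable $\infty$-categories, the 1-categories, and the additive 1-categories, respectively (HA 4.8.2 and \cite{GGN}).

In each case $\omega$ is admissible, and $\cV^\omega$ is generated by the unit under finite colimits and retracts. Since $\gamma_L$ is natural in $v$, a presentation $L$ which preserves finite limits also preserves cotensors by $\cV^\omega$. By Theorem \ref{ThmKappa}, the $\omega$-flat modules are therefore the accessible left exact localizations of the $\infty$-categories $\PSh^\cV(\cC)$. For spaces, these are the $\infty$-topoi by definition (HTT 6.1.0.4). For sets, they are the Grothendieck topoi. For abelian groups, they are the Grothendieck abelian categories, by the Gabriel--Popescu theorem \cite{GP}.
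\end{proof}

\begin{warning}
Subcanonicity cannot be dropped from Proposition \ref{PropFlatLex}. Geometric realization $\Fun(\Delta^\op,\Top)\to\Top$ is a presentation of the flat $\Top$-module $\Top$, but it does not preserve pullbacks.
\end{warning}

\subsection{From flatness to left exactness}\label{S41}
\begin{proof}[Proof of Proposition \ref{PropFlatLex}]
Let $L:\cP=\PSh^\cV(\cC)\to\cM$ be a subcanonical presentation, with right adjoint $R$. Consider the $\kappa$-closed subcategories $\cB\subseteq\cP$ which contain the representable presheaves and satisfy $RL(\cB)\subseteq\cB$. Any small set of objects of $\cP$ lies in such a subcategory, as we see by adding the representables and iterating the required closure operations $\kappa$ times. So it suffices to fix $\cB$ and prove that $L$ preserves limits of $\kappa$-small diagrams in $\cB$, and cotensors $[v,p]$ with $v\in\cV^\kappa$ and $p\in\cB$.

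\medskip
\noindent\emph{Step 1: a $\kappa$-embedding.} Let $\cA=R^{-1}(\cB)\subseteq\cM$, and note that $L(\cB)\subseteq\cA$. Since $R^\op=L^\ast:\cM^\ast\to\cP^\ast$ is a fully faithful module map, $\cA$ is $\kappa$-closed, and $L^\ast$ restricts to a fully faithful map of small $\kappa$-modules $\cA^\op\to\cB^\op$. Applying $\Ind_\kappa$ gives a $\kappa$-embedding
$$i:\cN_\cA\to\cN_\cB.$$
By (\ref{EqInd}), there is a linear equivalence $j_\cB i\cong L^\ast j_\cA$. Write $u=t_\cA$, $t=t_\cB$, and $q=i^\ast$. Taking transposes and using Proposition \ref{PropChar}(2), we obtain a linear equivalence $\theta:qt\to uL$. In other words, the solid square of right modules commutes:
$$\xymatrix{
\cP\ar[r]^-t\ar[d]_-L &\cN_\cB^\ast\ar[d]^-q \\
\cM\ar[r]_-u\ar@{-->}[ru]^-s &\cN_\cA^\ast.
}$$

\medskip
\noindent\emph{Step 2: a section with values in pro-objects.} By Proposition \ref{PropChar}(2), the right adjoint of $\cM\tV i$ is the opposite of
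$$q\circ-:\FunV(\cM,\cN_\cB^\ast)\to\FunV(\cM,\cN_\cA^\ast).$$
This is essentially surjective by hypothesis. So there is a module map $s$ as in the diagram, along with a linear equivalence $\sigma:qs\to u$.

The upper triangle need not commute, but we can fill it with a transformation. Because $L$ is subcanonical, $\rep_X\cong R(a)$ for some $a\in\cA$, so $t(\rep_X)\cong y(Ra)\cong i(y(a))$ by Lemma \ref{LemPro}(1). Hence Lemma \ref{LemLift} applies to $t$, with $g=sL$. It lifts $\theta^{-1}\circ\sigma L:qsL\to qt$ to a linear transformation
$$\epsilon:sL\to t,\qquad\theta\circ q\epsilon\cong\sigma L.$$

\medskip
\noindent\emph{Step 3: limits.} For $m\in\cM$ and $p\in\cP$, consider the maps
\begin{equation}\label{EqRetract}
\Map_\cM(m,Lp)\xrightarrow{\alpha}\Map_{\cN_\cB^\ast}(sm,tp)\xrightarrow{\beta}\Map_{\cN_\cA^\ast}(um,uLp)
\end{equation}
given by $\alpha(f)=\epsilon_p\circ s(f)$ and $\beta(h)=\theta_p\circ q(h)\circ\sigma_m^{-1}$. Both are natural in $p$. Naturally in $f$, we have
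$$\beta\alpha(f)=\theta_p\circ q(\epsilon_p)\circ qs(f)\circ\sigma_m^{-1}\cong\sigma_{Lp}\circ qs(f)\circ\sigma_m^{-1}\cong u(f).$$
If $p\in\cB$, then $Lp\in\cA$, so $\beta\alpha$ is an equivalence by Lemma \ref{LemPro}(1) applied to $\cA\subseteq\cM$.

Therefore the functor $\Map(m,L-):\cB\to\Top$ is a retract of $\Map(sm,t-)$. The latter preserves $\kappa$-small limits by Lemma \ref{LemPro}(2), so the former does too. Since $m$ was arbitrary, $L$ preserves limits of $\kappa$-small diagrams in $\cB$.

\medskip
\noindent\emph{Step 4: cotensors.} Let $v\in\cV^\kappa$, $p\in\cB$, and $m\in\cM$. Write down (\ref{EqRetract}) for the pairs $(m,[v,p])$ and $(m\otimes v,p)$, using the linearity of $s$ and $u$ in the second case. These are the columns of a diagram
$$\xymatrix{
\pi_0\Map(m,L[v,p])\ar[r]^-{c_L}\ar[d]_-\alpha &\pi_0\Map(m\otimes v,Lp)\ar[d]^-\alpha \\
\pi_0\Map(sm,t[v,p])\ar[r]^-{c_t}\ar[d]_-\beta &\pi_0\Map(sm\otimes v,tp)\ar[d]^-\beta \\
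\pi_0\Map(um,uL[v,p])\ar[r]^-{c_{uL}} &\pi_0\Map(um\otimes v,uLp).
}$$
The top square commutes because $\epsilon$ is linear and natural. Indeed, suppressing the structure equivalences of the module maps $L$, $s$, and $t$,
\begin{align*}
c_t(\alpha f)&=t(e)\circ(\epsilon_{[v,p]}\otimes v)\circ(s(f)\otimes v)\\
&=t(e)\circ\epsilon_{[v,p]\otimes v}\circ s(f\otimes v)\\
&=\epsilon_p\circ sL(e)\circ s(f\otimes v)=\alpha(c_Lf).
\end{align*}
The bottom square commutes by the same computation, because $q$ is a module map and $\theta$ and $\sigma$ are linear.

Both vertical composites are bijections by Step 3, since $[v,p]$ and $p$ lie in $\cB$. So $c_L$ is a retract of $c_t$, which is a bijection by Lemma \ref{LemPro}(3). Hence $c_L$ is a bijection for every $m$, and $L$ preserves the cotensor $[v,p]$ by Remark \ref{RmkCot}.
\end{proof}

\subsection{From left exactness to flatness}\label{S42}
\noindent For the converse, we transfer flatness from presheaves to $\cM$. The following lemma lets us compute the functor $L\tV\cN$ pointwise.

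\begin{lemma}\label{LemPointwise}
Let $L:\cP\to\cM$ be a $\kappa$-left exact presentation, with right adjoint $R$. Then $L^\op:\cP^\ast\to\cM^\ast$ is a map of $\kappa$-modules, and the unit and counit of the adjunction $R^\op\dashv L^\op$ are $\cV^\kappa$-linear.
\end{lemma}

\begin{proof}
The left adjoint $R^\op=L^\ast$ is a module map. By HA 7.3.2.7, its right adjoint $L^\op$ is lax $\cV$-linear, compatibly with the unit and counit. Regarded as a morphism of $\cM$, the lax structure map at $v$ and $p$ is
$$L[v,p]\xrightarrow{L[v,\eta]}L[v,RLp]\cong LR[v,Lp]\cong[v,Lp],$$
where $\eta:p\to RLp$ is the unit of $L\dashv R$. If $v\in\cV^\kappa$, then the natural equivalence $\gamma_L$ identifies $L[v,\eta]$ with $[v,L\eta]$, which is an equivalence. So $L^\op$ is $\cV^\kappa$-linear. It preserves $\kappa$-small colimits because $L$ preserves $\kappa$-small limits.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropLexFlat}]
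Let $L:\cP\to\cM$ be as in the lemma. Let $i:\cN\to\cN'$ be a $\kappa$-embedding, induced by a map $i_0:\cA\to\cA'$ of small $\kappa$-modules. By Proposition \ref{PropChar} and (\ref{EqInd}),
$$(\cP\tV\cN)^\op\cong\Fun^\kappa_\cV(\cA,\cP^\ast),\qquad(\cM\tV\cN)^\op\cong\Fun^\kappa_\cV(\cA,\cM^\ast),$$
and similarly for $\cN'$. In these terms, the right adjoint $R_\cN$ of $L_\cN=L\tV\cN$ is postcomposition with $R^\op$. By the lemma and uniqueness of adjoints, $L_\cN$ is postcomposition with $L^\op$, and $L_\cN R_\cN\cong\id$. The same holds for $\cN'$.

On the other hand, the right adjoints $r_\cP$ and $r_\cM$ of $\cP\tV i$ and $\cM\tV i$ are precomposition with $i_0$. Precomposition commutes with postcomposition, so $r_\cM L_{\cN'}\cong L_\cN r_\cP$. Since $\cP$ is flat, we also have $r_\cP\circ(\cP\tV i)\cong\id$. Therefore
\begin{align*}
r_\cM\circ(\cM\tV i)&\cong r_\cM\circ(\cM\tV i)\circ L_\cN R_\cN\\
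&\cong r_\cM L_{\cN'}\circ(\cP\tV i)\circ R_\cN\\
&\cong L_\cN r_\cP\circ(\cP\tV i)\circ R_\cN\cong L_\cN R_\cN\cong\id.
\end{align*}
If $F\dashv G$ is an adjunction and there is any natural equivalence $GF\cong\id$, then the unit is an equivalence. (Apply the dual of \cite{Elephant} Lemma A1.1.1 to the homotopy categories.) Hence $\cM\tV i$ is fully faithful.
\end{proof}

\section{Duality for flat modules}\label{S5}
\noindent We now let $\kappa$ vary. In Section \ref{S51}, we prove the main theorem. In Section \ref{S52}, we ask how large $\kappa$ must be before $\kappa$-flatness implies dualizability.

\subsection{The duality theorem}\label{S51}
\begin{proof}[Proof of Theorem \ref{ThmMain}]
Write $\cP=\PSh^\cV(\cC)$.

$(1)\Rightarrow(2)$. A flat module is $\kappa$-flat for every admissible $\kappa$, so $L$ is $\kappa$-left exact for every such $\kappa$ by Theorem \ref{ThmKappa}. Any small diagram is $\kappa$-small, and any object of $\cV$ is $\kappa$-compact, once $\kappa$ is large enough.

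$(2)\Rightarrow(3)$. Since $L$ preserves small limits and colimits, it has a left adjoint $K$ (HTT 5.5.2.9). For $v\in\cV$, the equivalence $L(-)\otimes v\cong L(-\otimes v)$ has a mate
$$K(-\otimes v)\to K(-)\otimes v.$$
The corresponding transformation of right adjoints is $\gamma_L:L[v,-]\to[v,L-]$, which is an equivalence by assumption. So the mate is an equivalence. By HA 7.3.2.11--12, $K$ is therefore a module map, and the unit and counit of $K\dashv L$ are linear. The right adjoint of $L$ is fully faithful, so its left adjoint is too. Hence the unit $\id\to LK$ is a linear equivalence, which exhibits $\cM$ as a retract of $\cP$.

$(3)\Rightarrow(4)\Rightarrow(5)$. This follows from Theorem \ref{ThmBerman}(3) and Section \ref{S21}.

$(5)\Rightarrow(1)$. This is Lemma \ref{LemPullback}.

It remains to identify the dual. Precomposition with $L$ is a map of left modules
$$\cM^\vee=\FunV(\cM,\cV)\to\FunV(\cP,\cV)\cong\coPSh^\cV(\cC).$$
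Its right adjoint is precomposition with $K$. The unit $\id\to LK$ is an equivalence, so this map is fully faithful, and its essential image consists of those $G:\cP\to\cV$ for which $GKL\to G$ is an equivalence. Any such $G$ factors through $L$, so it is a cosheaf. Conversely, $L$ inverts the counit $KL\to\id$, and hence so does every cosheaf.
\end{proof}

\subsection{Dependence on the cardinal}\label{S52}
\noindent For a given module, flatness only needs to be checked at one cardinal, which can be read off from a presentation.

\begin{proposition}\label{PropBound}
Let $L:\cP\to\cM$ be a subcanonical presentation. Choose a regular cardinal $\lambda$ such that $\cP$ and $\cM$ are $\lambda$-compactly generated and $L(\cP^\lambda)\subseteq\cM^\lambda$. Let $\kappa$ be an uncountable admissible cardinal such that $\cP^\lambda$ and $\cM^\lambda$ are essentially $\kappa$-small. If $\cM$ is $\kappa$-flat, then $\cM$ is dualizable.
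\end{proposition}

\begin{proof}
By Theorem \ref{ThmKappa}, $L$ is $\kappa$-left exact. Fix $m\in\cM^\lambda$, and consider $H=\Map(m,L-):\cP\to\Top$. This functor preserves $\lambda$-filtered colimits, so it is left Kan extended from $\cP^\lambda$. That is,
$$H\cong\colim_{(p,x)\in J^\op}\Map(p,-),$$
where $J$ is the $\infty$-category of pairs $(p,x)$ with $p\in\cP^\lambda$ and $x:m\to Lp$. Let $p_0=\lim_{(p,x)\in J}p$. The projections induce a transformation $H\to\Map(p_0,-)$, and precomposition with it is the canonical map
$$\Map(\Map(p_0,-),H)\cong H(p_0)\to\lim_{(p,x)\in J}H(p)\cong\Map(H,H).$$
This map is an equivalence, because $J$ is essentially $\kappa$-small and $H$ preserves $\kappa$-small limits. In particular, the identity of $H$ factors through $\Map(p_0,-)$, so $H$ preserves all small limits.

The functors $\Map(m,-)$ for $m\in\cM^\lambda$ preserve limits and are jointly conservative, so $L$ preserves small limits. Every $v\in\cV$ is a colimit of $\kappa$-compact objects, so $L$ also preserves all cotensors. Now apply Theorem \ref{ThmMain}.
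\end{proof}

\noindent We end with an example showing that, in general, no single cardinal works for all modules.

\begin{example}\label{ExStrict}
Let $\cV=\{0<1\}$ with its cartesian monoidal structure, so that every regular cardinal $\kappa$ is admissible. A presentable module is a complete lattice $\cM$. It has a subcanonical presentation $L:\cP\to\cM$, where $\cP$ is the lattice of downward closed subsets of $\cM$ and $L$ takes joins. Since $[1,p]=p$ and $[0,p]$ is the top element, $L$ is $\kappa$-left exact if and only if it preserves $\kappa$-small meets.

Let $T=\kappa\amalg\{\infty\}$, and let $\cM$ be the lattice of subsets $U\subseteq T$ such that either $\infty\notin U$ or $|T\setminus U|<\kappa$. These subsets are closed under unions and $\kappa$-small intersections. Suppose $\{D_j\}$ is a $\kappa$-small family in $\cP$ and $x\in\bigcap_jL(D_j)$. Choose $U_j\in D_j$ containing $x$. Then $\bigcap_jU_j$ contains $x$ and belongs to $\bigcap_jD_j$, so $x\in L(\bigcap_jD_j)$. Hence $L$ preserves $\kappa$-small meets, and $\cM$ is $\kappa$-flat by Theorem \ref{ThmKappa}.

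For $a\in\kappa$, let $D_a$ be the downward closed subset generated by $\{a\}$ and $T\setminus\{a\}$. Then $L(D_a)=T$ for all $a$. However, an element of $\bigcap_aD_a$ containing $\infty$ would have to be $\{\infty\}$, which is not in $\cM$. So $L(\bigcap_aD_a)\neq T$. By Theorem \ref{ThmKappa} again, $\cM$ is not $\kappa^+$-flat, and in particular it is not dualizable.
\end{example}

\end{document}
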